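\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\VR}{\mathbf{R}}
\newcommand{\Dsf}{\mathsf{D}}
\newcommand{\Ca}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\BLC}{\dot{BLC}(\VR^3)}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{A short proof of the topological derivative formula\\
for 3D quasi-linear magnetostatics}
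\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gangl and Sturm determined how the solution of the quasi-linear $\curl$-$\curl$
equation responds to a small inclusion, and deduced the topological derivative of
a tracking-type cost function. We give a short, self-contained proof of their
results. The rescaled variation of the flux density is treated as a Galerkin
approximation of its limit, so that strong convergence follows from a single
application of monotonicity. The derivative is then the limit of an exact
identity. The proof uses no decomposition of vector potentials, no intermediate
boundary value problem and no compactness. It also replaces H\"older continuity
of the flux density by continuity at one point.
\end{abstract}

\section{Introduction}
The purpose of this paper is to give a simple derivation of the topological
derivative of
\begin{equation}\label{E:J}
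J(\Omega)=\int_{\Omega_g}|\curl u-B_d|^2\,dx ,
\end{equation}
where the state $u\in V(\Dsf):=\{v\in H_0(\Dsf,\curl):\Div v=0\text{ in }\Dsf\}$
is determined by
\begin{equation}\label{E:state}
\int_\Dsf \Ca_\Omega(x,\curl u)\cdot\curl v\,dx=\langle F,v\rangle
\quad\text{for all }v\in V(\Dsf).
\end{equation}
Here $\Dsf\subset\VR^3$ is a bounded Lipschitz domain, the sets
$\Omega,\Omega_g\subset\Dsf$ are measurable, and $B_d\in L_2(\Omega_g)^3$. The
source $F$ is any fixed continuous linear functional on $V(\Dsf)$, for instance
$\langle F,v\rangle=\int_{\Omega_1}j\cdot v\,dx+\int_{\Omega_2}M\cdot\curl v\,dx$
with a current density $j$ and a magnetisation $M$. For a measurable set
$E\subset\VR^3$ we put
\[
\Ca_E(x,y):=\chi_E(x)\,a_1(y)+\chi_{\VR^3\setminus E}(x)\,a_2(y),
\qquad x,y\in\VR^3 .
\]
The material laws are those considered in \cite{GS21}.

\begin{assumption}\label{A:A}
The maps $a_1,a_2:\VR^3\to\VR^3$ are differentiable and, for some
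$c_1,c_2,c_3>0$, all $y,y'\in\VR^3$ and $i=1,2$,
\begin{itemize}
\item[(i)] $(a_i(y)-a_i(y'))\cdot(y-y')\ge c_1|y-y'|^2$,
\item[(ii)] $|a_i(y)-a_i(y')|\le c_2|y-y'|$,
\item[(iii)] $|\partial a_i(y)-\partial a_i(y')|\le c_3|y-y'|$.
\end{itemize}
\end{assumption}

For linear scalar equations, an account of the topological derivative is given
in \cite{Am22}. Wachsmuth \cite{Wa24} removed the usual continuity assumptions in
that case by working at Lebesgue points. He first extracts a weak limit of the
rescaled variation of the state and then upgrades to strong convergence by an
energy argument.

For quasi-linear scalar equations, the first results are due to Amstutz and
Bonnaf\'e \cite{AB17} and Amstutz and Gangl \cite{AG19}. They rest on decay
estimates for the solution $K$ of a limit problem in the whole space. Gangl and
Sturm \cite{GS20} replaced these estimates by a projection of $K$ onto the
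rescaled function spaces. Their later extension to general nonlinear problems
\cite{GS22} is formal.

Problem \eqref{E:J}--\eqref{E:state} was solved by Gangl and Sturm in
\cite{GS21}. This is the closest earlier work, and it contains the only proof
known to us. It uses the regular decomposition of $H_0(\Dsf,\curl)$ and a
Helmholtz decomposition of the Beppo-Levi space, based on the
Calder\'on--Zygmund theorem. Two auxiliary families are then placed between the
rescaled variation and $K$: the projections of $K$, and the solutions of a
nonlinear problem with frozen background field. This leads to three convergence
lemmas. One of them needs weak compactness, and another splits space at a radius
$\eps^{-r}$ adapted to the H\"older exponent of the flux density.

We prove the three main theorems of \cite{GS21} without these constructions. The
rescaled variation is compared with one fixed smooth field of compact support.
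Their difference is an admissible test function in both the perturbed and the
limit equation, and the varying coefficients are evaluated only at the fixed
field, where dominated convergence applies. The three convergence lemmas are thus
replaced by the single line \eqref{E:key}.

The tools are classical. Inequality \eqref{E:key} is the argument behind the
lemmas of C\'ea and Strang in finite element theory
\cite[Sections 4.1 and 5.3]{Ci78}, and Lemma~\ref{L:dense} is a standard fact in
the spirit of Weyl \cite{We40}. The rescaling, the limit problem and the formula
for the derivative are taken from \cite{GS21}. Expanding the cost with the
unperturbed adjoint alone follows \cite{De18,GS20}. Our contribution is the
shorter argument. As by-products it needs less regularity and allows any position
of the inclusion relative to $\Omega_g$. The latter shows that one hypothesis of
\cite{GS21} must be read with a closure; see Remark~\ref{R:compare}.

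Section~\ref{S:space} describes the function space of the limit problem.
Section~\ref{S:state} treats the state equation and Section~\ref{S:td} the
topological derivative. Section~\ref{S:iso} derives the symmetry that is used for
numerical evaluation. The appendix translates the result into the Lagrangian
language of \cite{GS21}.

\subsection*{Notation and definitions}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of
$L_2(\VR^3)^3$. Fields on $\Dsf$ are extended by zero. For a function $S(x,y)$,
the symbol $\partial S$ means the derivative in $y$, and $S(h)$ is the field
$x\mapsto S(x,h(x))$. The space $H_0(\Dsf,\curl)$ consists of all
$v\in L_2(\Dsf)^3$ with $\curl v\in L_2(\Dsf)^3$ and
\begin{equation}\label{E:H0}
\int_\Dsf\curl v\cdot w\,dx=\int_\Dsf v\cdot\curl w\,dx
\quad\text{for all }w\in H^1(\Dsf)^3 .
\end{equation}

We quote one result, Zarantonello's theorem \cite[Thm.~25.B]{Ze90}: \emph{a
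strongly monotone, Lipschitz continuous map from a real Hilbert space to its dual
is bijective.} As in \cite{GS21}, we work on a domain for which the Friedrichs
inequality $\|v\|\le C\|\curl v\|$ holds on $V(\Dsf)$. Its only role is to make
\eqref{E:state} and the adjoint equation \eqref{E:adjoint} uniquely solvable by
that theorem. The proofs of the main theorems apply to any solutions of these
equations, whatever the topology of $\Dsf$.

Fix a bounded open set $\omega\subset\VR^3$ containing $0$ and a point
$z\in\Dsf\setminus\overline\Omega$. We choose coordinates so that $z=0$ and set
$\omega_\eps:=\eps\omega$ and $\Omega_\eps:=\Omega\cup\omega_\eps$. The parameter
$\eps>0$ is always small; in particular
$\omega_\eps\subset\Dsf\setminus\overline\Omega$. The states belonging to
$\Omega_\eps$ and $\Omega$ are called $u_\eps$ and $u_0$. The topological
derivative is
\[
dJ(\Omega)(z):=\lim_{\eps\searrow0}\frac{J(\Omega_\eps)-J(\Omega)}{|\omega_\eps|}.
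\]

\section{Divergence-free fields in $\VR^3$}\label{S:space}
Only the curls of the potentials will matter, so we work in the closed subspace
\[
X:=\{h\in L_2(\VR^3)^3:\ \Div h=0\text{ in }\VR^3\}
\]
of $L_2(\VR^3)^3$. Let
$\Cc:=\{\varphi\in C_c^\infty(\VR^3)^3:\Div\varphi=0\}$. The space $\BLC$ of
\cite{GS21} is the completion of $\Cc$ in the norm $\|\curl\varphi\|$, its
elements being fields modulo constants.

\begin{lemma}\label{L:dense}
The space $\curl\Cc$ is dense in $X$. Consequently $\curl:\BLC\to X$ is an
isometric isomorphism.
\end{lemma}
\begin{proof}
Let $h\in X$ be orthogonal to $\curl\Cc$. If $\psi\in C_c^\infty(\VR^3)^3$, then
$\curl\psi\in\Cc$, and so
\[
-(h,\Delta\psi)=(h,\curl\curl\psi)-(h,\nabla\Div\psi)=0 .
\]
Thus $\Delta h=0$. The Fourier transform gives $|\xi|^2\hat h(\xi)=0$ almost
everywhere, hence $h=0$.
\end{proof}

The counterpart of $X$ on the rescaled domain is
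\[
X_\eps:=\{x\mapsto(\curl v)(\eps x):\ v\in V(\Dsf)\}.
\]
It has two properties:
\begin{equation}\label{E:nested}
X_\eps\subset X,\qquad
\text{and each }h\in\curl\Cc\text{ lies in }X_\eps\text{ for all small }\eps .
\end{equation}
For the first, take $w=\nabla\phi$ with $\phi\in C_c^\infty(\VR^3)$ in
\eqref{E:H0}. For the second, write $h=\curl\varphi$ with $\varphi\in\Cc$ and take
$v(x)=\eps\varphi(x/\eps)$, which has compact support in $\Dsf$ for small $\eps$.

\section{Asymptotics of the state equation}\label{S:state}
\subsection{Main result for the state}

\begin{definition}
The rescaled variations of the state and of the flux density are
\[
K_\eps(x):=\eps^{-1}(u_\eps-u_0)(\eps x),\qquad
k_\eps(x):=\curl K_\eps(x)=(\curl u_\eps-\curl u_0)(\eps x).
\]
\end{definition}

\begin{maintheorem}\label{T:1}
Let Assumption~\ref{A:A}(i),(ii) hold. Suppose that $\curl u_0$ is continuous at
$z$, and put $U_0:=\curl u_0(z)$.
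\begin{itemize}
\item[(i)] Exactly one $K\in\BLC$ satisfies, for all $\varphi\in\BLC$,
\begin{equation}\label{E:K}
\int_{\VR^3}\big(\Ca_\omega(x,U_0+\curl K)-\Ca_\omega(x,U_0)\big)\cdot\curl\varphi\,dx
=-\int_\omega\big(a_1(U_0)-a_2(U_0)\big)\cdot\curl\varphi\,dx .
\end{equation}
\item[(ii)] As $\eps\searrow0$, we have $\curl K_\eps\to\curl K$ strongly in
$L_2(\VR^3)^3$.
\end{itemize}
\end{maintheorem}

\begin{remark}
Main Theorem~1 of \cite{GS21} is stated for a field $K_\eps^*$ that differs from
$K_\eps$ by a gradient. The two fields have the same curl, so the conclusions
coincide.
\end{remark}

\subsection{Analysis of the rescaled equation}
Put $U_\eps(x):=(\curl u_0)(\eps x)$ and $d:=a_1-a_2$. By continuity at $z=0$, we
have $U_\eps\to U_0$ uniformly on bounded sets. Define
\begin{align*}
S_\eps(x,y)&:=\Ca_{\Omega_\eps}(\eps x,U_\eps(x)+y)-\Ca_\Omega(\eps x,U_\eps(x)),
\qquad\eps>0,\\
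S_0(x,y)&:=\Ca_\omega(x,U_0+y)-a_2(U_0).
\end{align*}
For every $\eps\ge0$ and every $x$, the map $S_\eps(x,\cdot)$ is $a_1$ or $a_2$ up
to a shift of the argument and of the value. It therefore inherits the
inequalities of Assumption~\ref{A:A} with the same constants. Moreover
\begin{equation}\label{E:bound}
S_\eps(x,0)=\chi_\omega(x)\,d(U_\eps(x)),\qquad\text{so that}\qquad
|S_\eps(x,y)|\le C\chi_\omega(x)+c_2|y|
\end{equation}
with $C$ independent of $\eps$. For fixed $x$ and all small $\eps$ we have
$\eps x\notin\Omega$, and hence
\begin{equation}\label{E:pointwise}
S_\eps(x,y)=\Ca_\omega(x,U_\eps(x)+y)-a_2(U_\eps(x))\to S_0(x,y)
\quad\text{as }\eps\searrow0 .
\end{equation}
Dominated convergence now gives
\begin{equation}\label{E:consistent}
\|S_\eps(h)-S_0(h)\|\to0\quad\text{for each fixed }h\in L_2(\VR^3)^3 .
\end{equation}

\begin{proof}[Proof of Main Theorem~\ref{T:1}]
(i) By Lemma~\ref{L:dense}, equation \eqref{E:K} is equivalent to the following
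problem for $k:=\curl K$:
\begin{equation}\label{E:k}
k\in X,\qquad (S_0(k),h)=0\quad\text{for all }h\in X .
\end{equation}
The map $g\mapsto(S_0(g),\cdot)$ from $X$ to its dual is well defined by
\eqref{E:bound}, strongly monotone and Lipschitz continuous. By Zarantonello's
theorem, \eqref{E:k} has exactly one solution.

(ii) Subtracting the equations \eqref{E:state} for $\Omega_\eps$ and $\Omega$ and
rescaling, we obtain
\begin{equation}\label{E:keps}
k_\eps\in X_\eps,\qquad (S_\eps(k_\eps),h)=0\quad\text{for all }h\in X_\eps .
\end{equation}
Fix $h\in\curl\Cc$. By \eqref{E:nested}, for small $\eps$ the field $k_\eps-h$ is
a test function in both \eqref{E:k} and \eqref{E:keps}. Therefore
\begin{equation}\label{E:key}
c_1\|k_\eps-h\|^2\le\big(S_\eps(k_\eps)-S_\eps(h),\,k_\eps-h\big)
=\big(S_0(k)-S_\eps(h),\,k_\eps-h\big).
\end{equation}
The Cauchy--Schwarz inequality and \eqref{E:consistent} yield
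\[
c_1\|k_\eps-h\|\le\|S_0(k)-S_\eps(h)\|\to\|S_0(k)-S_0(h)\|\le c_2\|k-h\| .
\]
Hence $\limsup_{\eps\searrow0}\|k_\eps-k\|\le(1+c_2/c_1)\|k-h\|$. By
Lemma~\ref{L:dense}, we can choose $h$ to make the right-hand side arbitrarily
small.
\end{proof}

\section{The topological derivative}\label{S:td}
The adjoint state $p_0\in V(\Dsf)$ is defined by
\begin{equation}\label{E:adjoint}
\int_\Dsf\partial\Ca_\Omega(x,\curl u_0)(\curl v)\cdot\curl p_0\,dx
=-2\int_{\Omega_g}(\curl u_0-B_d)\cdot\curl v\,dx
\quad\text{for all }v\in V(\Dsf).
\end{equation}
This equation is uniquely solvable, because Assumption~\ref{A:A}(i),(ii) imply
$\partial a_i(y)\xi\cdot\xi\ge c_1|\xi|^2$ and $|\partial a_i(y)|\le c_2$.

\begin{maintheorem}\label{T:2}
Let Assumption~\ref{A:A} hold. Suppose that $\curl u_0$ and $\curl p_0$ are
continuous at $z$, with values $U_0$ and $P_0$, and that
$\curl p_0\in L_\infty(\Dsf)^3$. With $K$ from \eqref{E:K}, set
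\begin{align*}
R_0&:=\big(a_1(U_0)-a_2(U_0)\big)\cdot P_0,\\
R_1&:=\frac1{|\omega|}\int_{\VR^3}\big[\Ca_\omega(x,U_0+\curl K)-\Ca_\omega(x,U_0)
-\partial\Ca_\omega(x,U_0)(\curl K)\big]\cdot P_0\,dx,\\
R_2&:=\frac1{|\omega|}\int_\omega
\big[\partial a_1(U_0)-\partial a_2(U_0)\big](\curl K)\cdot P_0\,dx .
\end{align*}
\begin{itemize}
\item[(a)] As $\eps\searrow0$,
\begin{equation}\label{E:expansion}
\frac{J(\Omega_\eps)-J(\Omega)}{|\omega_\eps|}
=R_0+R_1+R_2+\frac1{|\omega|}\int_{\eps^{-1}\Omega_g}|\curl K|^2\,dx+o(1).
\end{equation}
\item[(b)] If $z\notin\overline{\Omega_g}$, then the topological derivative
exists and
\begin{equation}\label{E:td}
dJ(\Omega)(z)=R_0+R_1+R_2 .
\end{equation}
\end{itemize}
\end{maintheorem}

\begin{remark}\label{R:compare}\leavevmode
\begin{itemize}
\item Part (b) is the formula of \cite[Main Theorem~2]{GS21}, where $R_0$ is
called $\partial_\ell G(0,u_0,p_0)$. The accompanying assertions about the
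Lagrangian $G$ are read off from our proof in the appendix. The condition
$z\notin\Omega_1\cup\Omega_2$ imposed there is not needed.
\item Two details differ from the wording of the arXiv version of \cite{GS21}.
The right-hand side of \eqref{E:adjoint} is printed there as an integral over
$\Dsf$, while the Lagrangian of that paper gives $\Omega_g$. Also, the hypothesis
is printed as $z\notin\Omega_g$, while the proof uses that $\eps^{-1}\Omega_g$
recedes to infinity, that is, $z\notin\overline{\Omega_g}$. Points of
$\partial\Omega_g$ are covered by (a): there \eqref{E:td} holds if and only if the
integral in \eqref{E:expansion} tends to zero. Example~\ref{X:boundary} shows that
this can fail.
\item The removal of an inclusion at an interior point of $\Omega$ is covered as
well. Apply the theorem to $\Dsf\setminus\Omega$ with $a_1$ and $a_2$ exchanged.
\end{itemize}
\end{remark}

\subsection{Proof of Main Theorem~\ref{T:2}}
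Put $P_\eps(x):=(\curl p_0)(\eps x)$. Expand the square in \eqref{E:J}, express
the linear term by \eqref{E:adjoint} with $v=u_\eps-u_0$, and rescale. This gives
\[
\frac{J(\Omega_\eps)-J(\Omega)}{\eps^3}
=-\int_{\VR^3}\partial\Ca_\Omega(\eps x,U_\eps)k_\eps\cdot P_\eps\,dx
+\int_{\eps^{-1}\Omega_g}|k_\eps|^2\,dx .
\]
Since $P_\eps\in X_\eps$, we may add $(S_\eps(k_\eps),P_\eps)$, which vanishes by
\eqref{E:keps}. Introduce the Taylor remainder
\[
r_\eps(x,y):=S_\eps(x,y)-S_\eps(x,0)-\partial S_\eps(x,0)y,\qquad\eps\ge0 .
\]
Using \eqref{E:bound} and
$\partial S_\eps(x,0)-\partial\Ca_\Omega(\eps x,U_\eps)=\chi_\omega\,\partial d(U_\eps)$,
we arrive at the exact identity
\begin{equation}\label{E:identity}
\begin{split}
\frac{J(\Omega_\eps)-J(\Omega)}{\eps^3}
={}&\underbrace{\int_\omega d(U_\eps)\cdot P_\eps\,dx}_{=:I_0}
+\underbrace{\int_{\VR^3}r_\eps(k_\eps)\cdot P_\eps\,dx}_{=:I_1}\\
&+\underbrace{\int_\omega\partial d(U_\eps)k_\eps\cdot P_\eps\,dx}_{=:I_2}
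+\underbrace{\int_{\eps^{-1}\Omega_g}|k_\eps|^2\,dx}_{=:I_3}.
\end{split}
\end{equation}

By Main Theorem~\ref{T:1}, $k_\eps\to k=\curl K$ in $L_2(\VR^3)^3$. Since
$U_\eps\to U_0$ and $P_\eps\to P_0$ uniformly on bounded sets, we get
$I_0\to|\omega|R_0$ and $I_2\to|\omega|R_2$. Furthermore,
\[
\Big|I_3-\int_{\eps^{-1}\Omega_g}|k|^2\,dx\Big|
\le\eta_\eps:=(\|k_\eps\|+\|k\|)\,\|k_\eps-k\|\to0 .
\]
It remains to treat $I_1$. Assumption~\ref{A:A}(iii) gives
$|\partial r_\eps(x,y)|\le c_3|y|$, and so
\begin{equation}\label{E:r}
|r_\eps(x,y)-r_\eps(x,y')|\le c_3(|y|+|y'|)\,|y-y'| .
\end{equation}
Let $L:=c_3\|\curl p_0\|_{L_\infty(\Dsf)^3}$. By \eqref{E:r}, replacing $k_\eps$
with $k$ changes $I_1$ by at most $L\eta_\eps$. The new integrand
$r_\eps(k)\cdot P_\eps$ is bounded in modulus by the integrable function $L|k|^2$,
by \eqref{E:r} with $y'=0$. It converges pointwise to $r_0(k)\cdot P_0$, by the
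formula for $S_\eps$ in \eqref{E:pointwise} and the continuity of $a_i$ and
$\partial a_i$. Dominated convergence yields
\[
I_1\to\int_{\VR^3}r_0(k)\cdot P_0\,dx=|\omega|R_1 .
\]
As $|\omega_\eps|=\eps^3|\omega|$, this proves (a). If
$z\notin\overline{\Omega_g}$, then
$\eps^{-1}\Omega_g\subset\{|x|\ge\delta/\eps\}$ for some $\delta>0$. The integral
in \eqref{E:expansion} then tends to zero, which proves (b).\qed

\subsection{Points of $\overline{\Omega_g}$}
At an interior point of $\Omega_g$, expansion \eqref{E:expansion} adds the term
$\|\curl K\|^2/|\omega|$ to \eqref{E:td}. A term of this kind was anticipated in a
remark of \cite{GS21}. At a boundary point a fraction of it can survive.

\begin{example}\label{X:boundary}
Let $\Dsf$ and $\omega$ be the unit ball, $\Omega=\emptyset$, $a_1(y)=2y$,
$a_2(y)=y$ and $\Omega_g=\{x\in\Dsf:x_1>0\}$, so that $z=0\notin\Omega_g$. Choose
$\zeta\in C_c^\infty(\Dsf)$ equal to $1$ near $0$ and put
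$u_0:=-\frac12\curl(\zeta x_2^2e_1)$. Then $\curl u_0=e_1$ near $0$, and $u_0$ is
the state for $M=0$ and the current $j=\curl\curl u_0$, which vanishes near $0$.
With $B_d:=\curl u_0$ we have $p_0=0$, and hence $R_0=R_1=R_2=0$.

On the other hand $k\ne0$, since $U_\eps\in X$ and $(S_0(0),U_\eps)=|\omega|$ for
small $\eps$. Uniqueness in \eqref{E:k} gives $k(-x)=k(x)$. Thus
\eqref{E:expansion} yields $dJ(\Omega)(0)=\|k\|^2/(2|\omega|)>0$.
\end{example}

\section{Evaluation for isotropic materials}\label{S:iso}
Write $k_U$ for the solution of \eqref{E:k} with $U_0$ replaced by $U\in\VR^3$.
Adding the three terms of Main Theorem~\ref{T:2} gives
$R_0+R_1+R_2=m(U_0)\cdot P_0$, where
\begin{equation}\label{E:m}
m(U):=\frac1{|\omega|}\int_{\VR^3}
\big[\Ca_\omega(x,U+k_U)-a_2(U)-\partial a_2(U)k_U\big]\,dx .
\end{equation}
The precomputation scheme of \cite{GS21} is based on the following symmetry.

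\begin{assumption}\label{A:B}
The set $\omega$ is the unit ball, and $a_i(Qy)=Qa_i(y)$ for $i=1,2$, all
$y\in\VR^3$ and all orthogonal matrices $Q$.
\end{assumption}

\begin{maintheorem}\label{T:3}
Let Assumptions~\ref{A:A} and~\ref{A:B} hold. Then $m(QU)=Qm(U)$ for every
$U\in\VR^3$ and every orthogonal $Q$. Moreover, $m(te_1)$ is a multiple of $e_1$
for every $t\ge0$.
\end{maintheorem}
\begin{proof}
The map $h\mapsto Qh(Q^\top\cdot)$ preserves the inner product of $L_2(\VR^3)^3$
and maps $X$ onto $X$. By Assumption~\ref{A:B} it turns \eqref{E:k} for $U$ into
\eqref{E:k} for $QU$, so $k_{QU}=Qk_U(Q^\top\cdot)$ by uniqueness. Inserting this
and $\partial a_2(QU)Q=Q\,\partial a_2(U)$ into \eqref{E:m} proves the first claim.
The second follows by taking $Q=\operatorname{diag}(1,-1,-1)$.
\end{proof}

In particular, $m(U_0)\cdot P_0$ is linear in $P_0$ and is unchanged when the same
orthogonal matrix acts on $U_0$ and $P_0$. If $U_0=|U_0|Qe_1$ with $Q$ orthogonal,
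then
\[
m(U_0)\cdot P_0=\sum_{i=1}^3(Q^\top P_0)_i\;m(|U_0|e_1)\cdot e_i .
\]
These are the three assertions of \cite[Main Theorem~3]{GS21}. The terms with
$i=2,3$ vanish, so only one scalar function has to be tabulated.

\section*{Conclusion}
The asymptotics and the topological derivative of \cite{GS21} follow from a
density lemma, one monotonicity inequality and dominated convergence. The flux
densities of the state and of the adjoint need only be continuous at the point of
perturbation. As in \cite{GS21}, we assume that $\curl p_0$ is bounded on $\Dsf$,
which is used only for the term $I_1$, and we obtain no rate of convergence.

\section*{Appendix}
\subsection*{The Lagrangian formulation}
Main Theorem~2 of \cite{GS21} also asserts that the Lagrangian
\[
G(\eps,u,p):=\int_{\Omega_g}|\curl u-B_d|^2\,dx
+\int_\Dsf\Ca_{\Omega_\eps}(x,\curl u)\cdot\curl p\,dx-\langle F,p\rangle,
\qquad u,p\in V(\Dsf),
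\]
with $\Omega_0:=\Omega$, satisfies the hypotheses of an abstract differentiation
theorem from \cite{De18,GS20}. We have not used that theorem, but its hypotheses
follow from what was proved above. They are the following.
\begin{itemize}
\item[(1)] The state equations and the unperturbed adjoint equation
\eqref{E:adjoint} are uniquely solvable.
\item[(2)] $G$ is affine in $p$, and $s\mapsto G(\eps,v+sw,p)$ is continuously
differentiable for all $v,w,p\in V(\Dsf)$.
\item[(3)] After division by $|\omega_\eps|$, the three left-hand sides below have
limits as $\eps\searrow0$.
\end{itemize}
Item (1) has already been noted. Item (2) follows by dominated convergence, since
$\partial a_i$ is bounded and continuous. For (3), the definition of $G$ and a
rescaling give, with the terms of \eqref{E:identity},
\begin{align*}
G(\eps,u_0,p_0)-G(0,u_0,p_0)&=\eps^3I_0,\\
G(\eps,u_\eps,p_0)-G(\eps,u_0,p_0)-\partial_uG(\eps,u_0,p_0)(u_\eps-u_0)
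&=\eps^3(I_1+I_3),\\
\big(\partial_uG(\eps,u_0,p_0)-\partial_uG(0,u_0,p_0)\big)(u_\eps-u_0)&=\eps^3I_2 .
\end{align*}
In \cite{GS21} the second expression is written as a Taylor remainder in integral
form, and the three limits are called $\partial_\ell G(0,u_0,p_0)$,
$R_1(u_0,p_0)$ and $R_2(u_0,p_0)$. Under the hypotheses of Main
Theorem~\ref{T:2}(b), Section~\ref{S:td} shows that they exist and equal $R_0$,
$R_1$ and $R_2$.

\end{document}
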